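\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}

\title{An intersection--union theorem for uniform families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
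\maketitle

\begin{abstract}
A family of $k$-element subsets of $[n]$ is \emph{$r$-wise intersecting} if any $r$ members share a point, and \emph{$q$-wise union} if no $q$ members cover $[n]$. Engel and Gronau proved in 1986 that for $r,q\ge4$ and $\frac{n-1}{q}+1\le k\le\frac{r-1}{r}(n-1)$, a family with both properties has at most $\binom{n-2}{k-1}$ members. Frankl and Tokushige added the case $r=q=3$, $n=2k$. We determine all pairs $r,q\ge2$ for which this bound holds throughout the range: the only exceptions are $\{r,q\}=\{2,3\}$ and $\{2,4\}$. For every other pair this gives the maximum size for all $n$ and $k$. For the pair $\{2,4\}$ we show that the bound fails only finitely often.
\end{abstract}

\section{Introduction}

Taking complements turns a condition on intersections into a condition on unions, so the two kinds of extremal problem are equivalent. Imposing both conditions on one family leads to a new problem. In this paper we study it for families whose members all have the same size.

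The starting point is the Erd\H{o}s--Ko--Rado theorem. A family is \emph{intersecting} if no two of its members are disjoint, and a \emph{star} is the family of all $k$-sets through a fixed point.

\begin{theorem}[\cite{EKR}]\label{thm:EKR}
If $n\ge2k$ and $\F\subset\binom{[n]}{k}$ is intersecting, then $|\F|\le\binom{n-1}{k-1}$. For $n>2k$, equality holds only for stars.
\end{theorem}

\begin{definition}
A family of subsets of a ground set $X$ is \emph{$r$-wise $t$-intersecting} if any $r$ members have at least $t$ common points. It is \emph{$q$-wise $t$-union} if any $q$ members leave at least $t$ points of $X$ uncovered. The members need not be distinct, and we omit $t$ when $t=1$. For $r,q\ge2$ and $1\le k<n$, let $M(n,k,r,q)$ be the largest size of an $r$-wise intersecting, $q$-wise union subfamily of $\binom{[n]}{k}$.
\end{definition}

Complementation gives $M(n,k,r,q)=M(n,n-k,q,r)$. If $n-1>q(k-1)$, then $n\ge2k$ and a star is $q$-wise union, so $M(n,k,r,q)=\binom{n-1}{k-1}$. Dually, $M(n,k,r,q)=\binom{n-1}{k}$ if $n-1>r(n-k-1)$. This leaves the range
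\begin{equation}\label{eq:range}
\frac{n-1}{q}+1\le k\le\frac{r-1}{r}(n-1).
\end{equation}
Here the natural candidate is $\cS=\{F\in\binom{[n]}{k}:1\in F,\ n\notin F\}$, of size $\binom{n-2}{k-1}$. The following problem goes back to Gronau~\cite{Gronau}; see also Frankl and Tokushige~\cite{FT}.

\begin{problem}\label{prob}
Determine $M(n,k,r,q)$ in the range~\eqref{eq:range}. For which $r$ and $q$ is $\cS$ always a largest family?
\end{problem}

For non-uniform families, a correlation inequality separates the two conditions and gives the bound $2^{n-2}$, see~\cite{DL,Seymour}. That argument does not apply to a single layer. Gronau~\cite{Gronau} solved Problem~\ref{prob} for $r,q\ge6$, and Engel and Gronau~\cite{EG} solved it for $r,q\ge4$. Frankl and Tokushige recorded the cases $r=3$ or $q=3$ as open, and settled the middle layer.

\begin{theorem}[\cite{FT}]\label{thm:FT}
If $\F\subset\binom{[2k]}{k}$ is $3$-wise intersecting and $3$-wise union, then $|\F|\le\binom{2k-2}{k-1}$.
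\end{theorem}

To our knowledge, the problem has remained open for all pairs with $\min\{r,q\}\le3$, apart from $r=q=2$, where~\eqref{eq:range} is empty. There has been more recent progress on multiply intersecting families alone~\cite{FW,Tokushige}. However, such results cannot suffice when $n$ is close to $2k$. For instance, the sets with at least three points in $[4]$ form a $3$-wise intersecting family that lies in no star and has density about $5/16$, while $\cS$ has density about $1/4$.

The following example shows that two pairs have to be excluded.

\begin{example}\label{ex}
The family $\{F\in\binom{[n]}{k}:|F\cap[3]|\ge2\}$ is intersecting and has size
\[
T(n,k)=3\binom{n-3}{k-2}+\binom{n-3}{k-3}.
\]
Any $q$ members cover at most $3+q(k-2)$ points. For $(n,k)=(8,3)$ the family is therefore $4$-wise union, and $T(8,3)=16>\binom62$. For $n=3k-2$ and $k\ge3$ it is $3$-wise union, and $T(n,k)>\binom{n-2}{k-1}$ because $\binom{n-3}{k-1}<2\binom{n-3}{k-2}$. In both cases~\eqref{eq:range} holds with $r=2$.
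\end{example}

Our main result says that there are no other exceptional pairs.

\begin{theorem}\label{thm:main}
Let $r,q\ge2$, with $\{r,q\}$ different from $\{2,3\}$ and $\{2,4\}$. For all $n$ and $k$ satisfying~\eqref{eq:range},
\[
M(n,k,r,q)=\binom{n-2}{k-1}.
\]
Furthermore, if $|n-2k|\ge2$, then $\cS$ is the only extremal family up to isomorphism.
\end{theorem}

We do not determine $M$ completely for the two exceptional pairs. We do settle $\{2,4\}$ apart from finitely many $(n,k)$, and $\{2,3\}$ for large $k$ away from the ends of the range.

\begin{theorem}\label{thm:large}
The following hold.
\begin{itemize}
\item[\rm(i)] If $k$ is sufficiently large and $2k<n\le4k-3$, then $M(n,k,2,4)=\binom{n-2}{k-1}$.
\item[\rm(ii)] If $\varepsilon>0$, $k\ge k_0(\varepsilon)$ and $(2+\varepsilon)k\le n\le(3-\varepsilon)k$, then $M(n,k,2,3)=\binom{n-2}{k-1}$.
\end{itemize}
\end{theorem}

Our approach to $r=2$ comes from the proof of Frankl's conjecture on cross-union families by Cambie, Kim, Liu and Tran~\cite{CKLT}. They replace the smallest of their families by its shadow, apply Katona's averaging method, and use the Kruskal--Katona theorem to show that the shadow costs the other families at least as much as the small family contributes. We apply this idea to the members that miss the most popular point. The $(2k-2)$-shadow of their complements forces a loss in Frankl's bound for $q$-wise union families, and so links the two conditions. This proves Theorem~\ref{thm:main} whenever $n-1\ge3.9(k-1)$. For smaller $n$ we use a shadow inequality of Frankl at the ends of the ground set. The idea of~\cite{CKLT} is used again, for the members containing $n$, in the proof of Theorem~\ref{thm:large}.

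\section{Preliminaries}

For $\F\subset\binom{X}{k}$, let $\mu(\F)=|\F|/\binom{|X|}{k}$, and let the shadow $\sigma_\ell(\F)$ be the family of $\ell$-sets contained in some member of $\F$. For $i\in X$ put
\[
\F(i)=\{F\setminus\{i\}:i\in F\in\F\},\qquad \F(\bar i)=\{F\in\F:i\notin F\}.
\]
Both are regarded as families on $X\setminus\{i\}$. We iterate this notation, as in $\F(1,\bar n)$, and write $[a,b]=\{a,\dots,b\}$. Binomial coefficients with a negative lower entry are zero. We need three known results.

\begin{theorem}[Frankl~\cite{F76,F87}]\label{thm:union}
If $k<n\le qk$ and $\F\subset\binom{[n]}{k}$ is $q$-wise union, then $|\F|\le\binom{n-1}{k}$. For $q\ge3$, equality forces $\F=\binom{[n]\setminus\{i\}}{k}$ for some $i$.
\end{theorem}

The second is Frankl's maximum degree theorem~\cite{Fdeg}, in the form given by Kupavskii and Zakharov.

\begin{theorem}[\cite{KZ}]\label{thm:div}
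Let $n>2k$ and $3\le u\le k$. If $\F\subset\binom{[n]}{k}$ is intersecting and $|\F(\bar i)|\ge\binom{n-u-1}{k-u}$ for every $i\in[n]$, then
\[
|\F|\le\binom{n-1}{k-1}+\binom{n-u-1}{k-u}-\binom{n-u-1}{k-1}.
\]
\end{theorem}

For $u=3$ the right side equals $T(n,k)$. Hence every intersecting $\F\subset\binom{[n]}{k}$ with $n>2k\ge4$ satisfies
\begin{equation}\label{eq:dich}
|\F|\le T(n,k)\qquad\text{or}\qquad |\F(\bar i)|\le\binom{n-4}{k-3}\ \text{ for some } i.
\end{equation}
For $k=2$ this holds because an intersecting graph is a triangle or lies in a star.

\begin{theorem}[Lov\'asz~\cite{Lovasz}]\label{thm:KK}
Let $1\le\ell\le k$. If $\F\subset\binom{[n]}{k}$ has size $\binom{x}{k}$ for a real $x\ge k$, then $|\sigma_\ell(\F)|\ge\binom{x}{\ell}$.
\end{theorem}

The factors of $\mu(\F)=\prod_{i=0}^{k-1}\frac{x-i}{n-i}$ are non-increasing in $i$, so Theorem~\ref{thm:KK} implies
\begin{equation}\label{eq:power}
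\mu(\sigma_\ell(\F))\ge\mu(\F)^{\ell/k}.
\end{equation}

\subsection{Combinatorial lemmas}

We begin with the form of Katona's circle method~\cite{Katona} that we need. Its case $\K=\emptyset$ is Frankl's proof of the bound in Theorem~\ref{thm:union}.

\begin{lemma}\label{lem:circle}
Let $2h<m\le qh$ and let $\G\subset\binom{[m]}{h}$ be $q$-wise union. Suppose that no member of $\K\subset\binom{[m]}{2h}$ contains a member of $\G$. Then
\[
|\G|\le(1-\mu(\K))\binom{m-1}{h}.
\]
\end{lemma}

\begin{proof}
Fix a cyclic order of $[m]$. Suppose that $a$ of its arcs of length $h$ belong to $\G$, and $b$ of its arcs of length $2h$ belong to $\K$. We show that
\begin{equation}\label{eq:cycle}
a\le(m-h)(1-b/m).
\end{equation}
For a uniformly random order, $a$ and $b$ have means $m\mu(\G)$ and $m\mu(\K)$, so the lemma follows from~\eqref{eq:cycle}. We may assume $a>0$.

Suppose $b=0$. Number the positions so that the arc ending at position $m$ belongs to $\G$, and put $s=\lceil m/h\rceil\le q$. For each $i\in[h]$, the $s$ arcs ending at positions $\min\{i+jh,m\}$, $0\le j<s$, cover the circle. One of them is not in $\G$, and it ends at a position in $[m-1]$ congruent to $i$ modulo $h$. Thus $a\le m-h$.

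Suppose $b>0$, and let $P\subset\mathbb Z_m$ be the set of starting points of the arcs in $\K$. No arc of $\G$ starts in $P+\{0,\dots,h\}$, so this is a proper subset of $\mathbb Z_m$. Consequently $P+\{0,\dots,j\}$ grows strictly as $j$ runs from $0$ to $h$. This gives $a\le m-h-b$, which implies~\eqref{eq:cycle}.
\end{proof}

\begin{lemma}[\cite{F21,CKLT}]\label{lem:cross}
Let $\G_i\subset\binom{X}{k_i}$ for $i\in[q]$, where $k_1+\dots+k_q\ge|X|$. If no choice of $G_i\in\G_i$ covers $X$, then $\sum_i\mu(\G_i)\le q-1$.
\end{lemma}

\begin{proof}
Apply a random permutation to a fixed cover of $X$ by sets of sizes $k_1,\dots,k_q$. The $i$th set lands in $\G_i$ with probability $\mu(\G_i)$, and these $q$ events cannot all occur.
\end{proof}

For $i<j$, the \emph{shift} $S_{ij}$ replaces $j$ by $i$ in each member that contains $j$ but not $i$, unless the resulting set is already a member. Shifts preserve the size, the $r$-wise intersecting property and the $q$-wise union property~\cite{F87}. Finitely many shifts lead to a \emph{shifted} family, that is, one fixed by every $S_{ij}$. If $\F$ is shifted, then so are $\F(i)$ and $\F(\bar i)$, and $|\F(\bar i)|$ is smallest for $i=1$.

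The next two lemmas collect facts about shifted families due to Frankl~\cite{F87,F91}. In particular, (iii) below is a form of his shadow inequality. We include the proofs.

\begin{lemma}\label{lem:end}
Let $q\ge2$ and $t\ge1$, and let $\F\subset\binom{[n]}{k}$ be non-empty, shifted and $q$-wise $t$-union.
\begin{itemize}
\item[\rm(i)] $\F(\bar n)$ is $q$-wise $(t-1)$-union, and $\F(n)$ is $q$-wise $(t+q-1)$-union.
\item[\rm(ii)] If $\F(n)\ne\emptyset$, then $\F$ is $(q-1)$-wise $(t+1)$-union.
\item[\rm(iii)] $(q-1)|\F(n)|<|\F(\bar n)|$, and hence $|\F|<\frac{q}{q-1}|\F(\bar n)|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first statement is clear. Let $G_1,\dots,G_q\in\F(n)$ leave $z$ points of $[n-1]$ uncovered. In $\min\{z,q-1\}$ of the sets $G_i\cup\{n\}$, replace $n$ by distinct uncovered points. The resulting members of $\F$ leave $z-\min\{z,q-1\}$ points uncovered. This number is at least $t\ge1$, so $z\ge t+q-1$.

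(ii) By shiftedness, every point lies in a member. Given $q-1$ members, add a member that covers one of the points they miss. At least $t$ points remain uncovered.

(iii) Let $G\in\F(n)$. Apply (i) to the points $n-1,n-2,\dots$ in turn, each time keeping the members that agree with $G$ at that point. After a final segment $I$ of $[n-1]$ has been removed, the family is non-empty and $q$-wise $(q+q|G\cap I|-|I|)$-union, and we can continue while this parameter is positive. It cannot be positive once the ground set is empty. So some final segment $I$ satisfies $|I|\ge q(|G\cap I|+1)$. Let $I_G$ be the longest one.

For each $x\in I_G\setminus G$, the set $E=G\cup\{x\}$ belongs to $\F(\bar n)$. Give the pair $(G,E)$ weight $1/(|G\cap I_G|+1)$. Each $G$ receives total weight greater than $q-1$. On the other hand, $I_G$ is the longest final segment $I$ of $[n-1]$ with $|I|\ge q|E\cap I|$, so it is determined by $E$. Thus $E$ lies in at most $|E\cap I_G|$ pairs, each of weight $1/|E\cap I_G|$. Comparing the total weights proves (iii).
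\end{proof}

Taking complements and reversing the order of $[n]$ preserves shiftedness. So Lemma~\ref{lem:end} has a \emph{dual}, in which ``union'', $\F(\bar n)$ and $\F(n)$ are replaced by ``intersecting'', $\F(1)$ and $\F(\bar1)$.

\begin{lemma}\label{lem:other}
Let $\F\subset\binom{[n]}{k}$ be shifted.
\begin{itemize}
\item[\rm(i)] If $\F$ is $q$-wise union and $n\le qk$, then $\F(1)$ and $\F(\bar1)$ are $q$-wise union.
\item[\rm(ii)] If $\F$ is intersecting and $n\ge2k$, then $\F(n)$ is intersecting.
\item[\rm(iii)] If $\F$ is intersecting and $F,G\in\F$, then $|F\cap[t]|+|G\cap[t]|>t$ for some $t\in[n]$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is clear for $\F(1)$. If $q$ members of $\F(\bar1)$ cover $[2,n]$, then some point is covered twice. Replacing it by $1$ in one of them gives a cover of $[n]$. Part (ii) is the dual of the case $q=2$.

For (iii), take a violating pair with $|F\cap G|$ minimal, and let $t=\min(F\cap G)$. Some $x<t$ lies in neither set. Replacing $t$ by $x$ in $G$ gives a violating pair with a smaller intersection, a contradiction.
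\end{proof}

\subsection{Technical lemmas}

Put
\[
W(n,k)=\max\left\{T(n,k),\ \binom{n-2}{k-1}+\binom{n-4}{k-3}\right\}.
\]

\begin{lemma}\label{lem:weak}
If $2k<n\le q(k-1)+1$, then $M(n,k,2,q)\le W(n,k)$.
\end{lemma}

\begin{proof}
If $\F$ is $q$-wise union, then so is each $\F(i)$, and Theorem~\ref{thm:union} gives $|\F(i)|\le\binom{n-2}{k-1}$. Now apply~\eqref{eq:dich}.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $n>2k\ge4$.
\begin{itemize}
\item[\rm(i)] If $n-1\ge3.9(k-1)$, then $T(n,k)\le\binom{n-2}{k-1}$, with equality only for $(n,k)=(5,2)$.
\item[\rm(ii)] If $n\le3k-1$, then $W(n,k)=T(n,k)$.
\item[\rm(iii)] If $n\ge11$ and $\frac83(k-1)\le n\le3(k-1)$, then $T(n,k)\le\frac35\binom{n}{k-1}$.
\item[\rm(iv)] If $3k-1\le n\le4k-3$, then $W(n,k)\le\frac45\binom{n-1}{k-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have
\[
\binom{n-2}{k-1}-T(n,k)=\binom{n-3}{k-2}\left(\frac{n-k-1}{k-1}-2-\frac{k-2}{n-k}\right).
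\]
For $k=2$ the bracket is $n-5$. For $k\ge3$ it is at least $2.4-2-1/2.9>0$.

(ii) Here $\binom{n-3}{k-1}\le2\binom{n-3}{k-2}$, so $\binom{n-2}{k-1}\le3\binom{n-3}{k-2}$. Also $\binom{n-4}{k-3}\le\binom{n-3}{k-3}$.

(iii) Let $\rho=(k-1)/n\in[1/3,3/8]$. Since $3-2\rho\le7/3$,
\[
\frac{T(n,k)}{\binom{n}{k-1}}=\rho(1-\rho)\frac{n\bigl((3-2\rho)n-4\bigr)}{(n-1)(n-2)}
\le\rho(1-\rho)(3-2\rho)\cdot\frac{n}{n-1}\cdot\frac{n-12/7}{n-2}.
\]
The cubic in $\rho$ increases on $[0,3/8]$, and the two fractions decrease in $n$. So the right side is at most $\frac{135}{256}\cdot\frac{11}{10}\cdot\frac{65}{63}<\frac35$.

(iv) First,
\[
\frac{T(n,k)}{\binom{n-1}{k-1}}=1-\frac{n-k}{n-1}\cdot\frac{n-2k}{n-2}\le1-\frac23\cdot\frac13<\frac45.
\]
Next let $\rho=\frac{k-1}{n-1}\ge\frac14$. As $\frac{(n-2)(n-3)}{(n-1)^2}\ge1-\frac{3}{n-1}\ge\frac{k-2}{k-1}$, we get
\[
\frac{\binom{n-2}{k-1}+\binom{n-4}{k-3}}{\binom{n-1}{k-1}}
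=1-\rho+\rho\,\frac{(k-2)(n-k)}{(n-2)(n-3)}\le(1-\rho)(1+\rho^2).
\]
The last expression decreases in $\rho$, so it is at most $\frac{51}{64}<\frac45$.
\end{proof}

\section{Proof of the intersection--union theorem}

We first treat the range in which $n/k$ is large. No shifting is needed here.

\begin{proposition}\label{prop:far}
Let $k\ge2$ and $3.9(k-1)\le n-1\le q(k-1)$. If $\F\subset\binom{[n]}{k}$ is intersecting and $q$-wise union, then $|\F|\le\binom{n-2}{k-1}$. For $n\ge2k+2$, equality implies that $\F$ is isomorphic to $\cS$.
\end{proposition}

\begin{proof}
Note that $n>2k$, and put $m=n-1$ and $h=k-1$. By~\eqref{eq:dich} and Lemma~\ref{lem:comp}(i), we may assume that $|\F(\bar1)|\le\binom{m-3}{h-2}$. If $\F(\bar1)=\emptyset$, then both statements follow from Theorem~\ref{thm:union} applied to $\F(1)$. So suppose that $\F(\bar1)\ne\emptyset$. Then $h\ge2$ and $2h\le m-h-1$.

Let $\cH=\{[2,n]\setminus F:F\in\F(\bar1)\}$ and $\K=\sigma_{2h}(\cH)$. Since $\F$ is intersecting, no member of $\K$ contains a member of $\F(1)$. Lemma~\ref{lem:circle} gives
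\begin{equation}\label{eq:loss}
|\F|\le\binom{m-1}{h}-\mu(\K)\binom{m-1}{h}+|\cH|.
\end{equation}
Write $|\cH|=\binom{x}{m-h-1}$ with $m-h-1\le x\le m-3$. The ratio $\binom{x}{2h}/\binom{x}{m-h-1}$ is non-increasing in $x$. Hence Theorem~\ref{thm:KK} yields
\begin{align*}
\frac{\mu(\K)\binom{m-1}{h}}{|\cH|}
&\ge\frac{\binom{m-3}{2h}}{\binom{m}{2h}}\cdot\frac{\binom{m-1}{h}}{\binom{m-3}{h-2}}
=\frac{m-2h}{m}\cdot\frac{m-2h-1}{h}\cdot\frac{m-2h-2}{h-1}\\
&\ge\frac{19}{39}\cdot1.4\cdot1.8>1,
\end{align*}
where we used $m\ge3.9h$ and $h\ge2$. By~\eqref{eq:loss}, $|\F|<\binom{n-2}{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The family $\cS$ gives the lower bound. By complementation we may assume $n\ge2k$, and then~\eqref{eq:range} forces $k\ge2$ and $q\ge3$. If $n=2k$, then it also forces $r\ge3$, and Theorem~\ref{thm:FT} applies. So let
\[
2k<n\le q(k-1)+1,
\]
and let $\F\subset\binom{[n]}{k}$ be shifted, $r$-wise intersecting and $q$-wise union. We prove the upper bound by induction on $k$.

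If $\F(\bar1)=\emptyset$, apply Theorem~\ref{thm:union} to $\F(1)$. If $\F(n)=\emptyset$, apply Theorem~\ref{thm:EKR} to $\F(\bar n)$. In both cases $|\F|\le\binom{n-2}{k-1}$, and for $n\ge2k+2$ equality holds only if $\F$ is isomorphic to $\cS$. We now assume that $\F(\bar1)$ and $\F(n)$ are both non-empty.

\begin{claim}\label{cl:three}
If $r\ge3$, then $|\F|<\binom{n-2}{k-1}$.
\end{claim}

\begin{poc}
The family $\F$ is $3$-wise intersecting and $3$-wise union. By the dual of Lemma~\ref{lem:end}(ii), any two members share two points, so $\F(1)$ is intersecting. The dual of Lemma~\ref{lem:end}(iii) and Theorem~\ref{thm:EKR} give
\[
|\F|<\frac32|\F(1)|\le\frac32\binom{n-2}{k-2}.
\]
This proves the claim if $2n\ge5k-3$. Otherwise $4k+2\le2n\le5k-4$, so $k\ge6$ and $n\le3k-5$. Put
\[
x=\binom{n-5}{k-1},\qquad y=\binom{n-5}{k-2},\qquad z=\binom{n-5}{k-3}.
\]
Since $n-5\ge2(k-2)$, we have $x\ge z$ and $y\ge z$. As in~\cite{FT}, we split $\F$ according to the points $1$ and $n$. First, Theorem~\ref{thm:EKR} gives $|\F(1,\bar n)|\le\binom{n-3}{k-2}$.

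Next, $\F(1,n)$ is intersecting and $3$-wise $3$-union, by Lemmas~\ref{lem:other}(ii) and~\ref{lem:end}(i) applied to $\F(1)$. We apply Lemma~\ref{lem:end}(iii) three times, to remove the points $n-1,n-2,n-3$, and then Theorem~\ref{thm:EKR} on the remaining $n-5$ points. This gives
\[
|\F(1,n)|\le\frac{27}{8}\binom{n-6}{k-3}\le\frac{27}{16}\,y.
\]

Finally, $\F(\bar1)$ is $3$-wise union by Lemma~\ref{lem:other}(i), and $3$-wise $3$-intersecting by the dual of Lemma~\ref{lem:end}(i). Thus $\F(\bar1,2,3)$ is a $3$-wise intersecting, $3$-wise union family of $(k-2)$-sets on $n-3$ points. As $2(k-2)<n-3\le3(k-3)+1$, the induction hypothesis bounds its size by $z$. Two applications of the dual of Lemma~\ref{lem:end}(iii) give $|\F(\bar1)|\le\frac94z$.

Since $x+\frac{5}{16}y>\frac54z$, we conclude that
\[
|\F|\le\binom{n-3}{k-2}+\frac{27}{16}y+\frac94z<\binom{n-3}{k-2}+x+2y+z=\binom{n-2}{k-1}.\qedhere
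\]
\end{poc}

\begin{claim}\label{cl:two}
If $r=2$, $q\ge5$ and $n-1<3.9(k-1)$, then $|\F|<\binom{n-2}{k-1}$.
\end{claim}

\begin{poc}
Here $k\ge3$. Let $\F_j=\F\cap\binom{[n-j]}{k}$. Repeated use of Lemma~\ref{lem:end}(ii) shows that $\F$ is $(5-j)$-wise $(j+1)$-union for $0\le j\le3$. So $\F_j$ is $(5-j)$-wise union on $[n-j]$, and Lemma~\ref{lem:end}(iii) gives
\begin{equation}\label{eq:chain}
|\F|<\frac54|\F_1|<\frac53|\F_2|<\frac52|\F_3|.
\end{equation}
Put $\rho=\frac{k-1}{n-2}$. We distinguish three cases.

\textbf{Case 1: $\rho\ge3/8$ or $(n,k)=(8,3)$.}
The family $\F_3$ is intersecting and $2$-wise union. If $n-3\ge2k$, then $|\F_3|\le\binom{n-4}{k-1}$ by Theorem~\ref{thm:EKR}. Otherwise Theorem~\ref{thm:union} gives $|\F_3|\le\binom{n-4}{k}\le\binom{n-4}{k-1}$. The ratio
\[
\frac{\binom{n-4}{k-1}}{\binom{n-2}{k-1}}=\frac{(n-k-1)(n-k-2)}{(n-2)(n-3)}
\]
equals $2/5$ for $(n,k)=(8,3)$, and is at most $(1-\rho)^2<2/5$ for $\rho\ge3/8$. The claim follows from~\eqref{eq:chain}.

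\textbf{Case 2: $1/3\le\rho<3/8$ and $(n,k)\ne(8,3)$.}
Now $k\ge4$ and $2k\le\frac83(k-1)<n-2\le3(k-1)$. Lemmas~\ref{lem:weak} and~\ref{lem:comp}(ii) give $|\F_2|\le T(n-2,k)$. If $k\ge5$, then $n-2\ge11$, and we are done by Lemma~\ref{lem:comp}(iii) and~\eqref{eq:chain}. If $k=4$, then $n=11$ and $|\F_2|\le51$. In this case~\eqref{eq:chain} gives $|\F_1|\le67$, and then $|\F|\le83<\binom93$.

\textbf{Case 3: $\rho<1/3$.}
Now $3k-1\le n-1\le4k-3$. Lemmas~\ref{lem:weak} and~\ref{lem:comp}(iv) give $|\F_1|\le\frac45\binom{n-2}{k-1}$, and~\eqref{eq:chain} applies once more.
\end{poc}

Claims~\ref{cl:three} and~\ref{cl:two} and Proposition~\ref{prop:far} prove the upper bound. For $n\ge2k+2$ they also show that every shifted extremal family is isomorphic to $\cS$.

It remains to undo the shifts. Let $n\ge2k+2$, let $\G$ be extremal, and suppose that $S_{ij}(\G)$ consists of all $k$-sets that contain $a$ and avoid $b$. If $b\notin\{i,j\}$, then all members of $\G$ avoid $b$. If $a\notin\{i,j\}$, then they all contain $a$. In these cases $\G$ is isomorphic to $\cS$, by Theorem~\ref{thm:EKR} or Theorem~\ref{thm:union} respectively. If $\{i,j\}=\{a,b\}$, then $\G$ is obtained by adding exactly one of $a$ and $b$ to each $(k-1)$-subset of $[n]\setminus\{a,b\}$. Disjoint subsets receive the same point, as $\G$ is intersecting. The disjointness graph on these subsets is connected because $n-2>2(k-1)$. So they all receive the same point, and again $\G$ is isomorphic to $\cS$.
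\end{proof}

We now turn to the exceptional pairs.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Put $U=\binom{n-2}{k-1}$. If (i) or (ii) fails, then there is a sequence of shifted counterexamples $\F$ with $|\F|>U$, $k\to\infty$ and $k/n\to p$. Asymptotic notation refers to this sequence. In (i) we have $1/4<p\le1/2$ by Proposition~\ref{prop:far}, and in (ii) we have $1/3<p<1/2$. Note that $\mu(\F)\ge p(1-p)-o(1)$, and that $\F(n)\ne\emptyset$ by Theorem~\ref{thm:EKR}.

\begin{claim}
$p<1/2$.
\end{claim}

\begin{poc}
Suppose $p=1/2$, so that $\F$ is $4$-wise union. By Lemma~\ref{lem:end}(ii), $\F(\bar n)$ is $3$-wise union and $\F(\overline{n-1},\bar n)$ is $2$-wise union. The latter family is also intersecting, so as in Case~1 above it has at most $\binom{n-3}{k-1}$ members. Lemma~\ref{lem:end}(iii) then gives $|\F(\bar n)|\le(\frac{3}{16}+o(1))\binom nk$.

Split $\F(n)$ according to the trace on $[n-3,n-1]$. By Lemma~\ref{lem:end}(i), a trace of size $j$ leaves a shifted $4$-wise $(4j+1)$-union family on $[n-4]$. We apply Lemma~\ref{lem:end}(iii) $4j$ times, and then Theorem~\ref{thm:union}, to get
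\[
|\F(n)|\le\sum_{j=0}^3\binom3j\Bigl(\frac43\Bigr)^{4j}\binom{n-5-4j}{k-1-j}
=\left(\frac1{32}\Bigl(1+\frac{16}{81}\Bigr)^3+o(1)\right)\binom nk.
\]
The constant on the right is less than $1/16$. This contradicts $\mu(\F)\ge1/4-o(1)$.
\end{poc}

Let $q=3$ if $p>1/3$, and $q=4$ otherwise. Then $\F$ is $q$-wise union and $1/q<p\le1/(q-1)$. In the next claim we approximate $\F$ by a family determined by an initial segment, as in~\cite{FK}.

\begin{claim}\label{cl:small}
$\mu(\F(\bar1))\to0$.
\end{claim}

\begin{poc}
Fix an integer $u\ge3$, and choose $0<\eta\le p^u$ with $2\eta<p(1-p)^u-(1-p)p^u$. By Hoeffding's inequality~\cite{Hoeffding}, a random $k$-set has more than $t/2$ points in $[t]$ with probability at most $\exp(-2(1/2-k/n)^2t)$. So there is a constant $s$ such that, for large $n$, all but at most $\eta\binom nk$ of the $k$-sets $F$ satisfy $|F\cap[t]|\le t/2$ for every $t\ge s$. Let $\F^*$ consist of the members of $\F$ with this property. Let $\J$ consist of all $k$-sets that have the same trace on $[s]$ as some member of $\F^*$.

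By Lemma~\ref{lem:other}(iii), any two members of $\F^*$ meet inside $[s]$, so $\J$ is intersecting. For large $n$ we have $n\le q(k-s)$. By Lemma~\ref{lem:other}(i), the members of $\F$ with a given trace on $[s]$ then leave a $q$-wise union family on $[s+1,n]$. Its density is at most $1-p+o(1)$ by Theorem~\ref{thm:union}. Hence $\mu(\F)\le(1-p)\mu(\J)+\eta+o(1)$, which gives $\mu(\J)\ge p-2\eta$ for large $n$.

The bound in Theorem~\ref{thm:div} is $\bigl(p+(1-p)p^u-p(1-p)^u+o(1)\bigr)\binom nk$, which is less than $|\J|$. So $|\J(\bar i)|<\binom{n-u-1}{k-u}$ for some $i$, and
\[
|\F(\bar1)|\le|\F(\bar i)|\le|\J(\bar i)|+\eta\binom nk\le(2p^u+o(1))\binom nk.
\]
As $u$ was arbitrary, the claim follows.
\end{poc}

Consider the families $\A=\F(1,\bar n)$, $\B=\F(1,n)$ and $\cC=\F(\bar1,\bar n)$ on $Y=[2,n-1]$. Put $N=|Y|$ and $\delta=1-\mu(\A)$. By shiftedness $\B\ne\emptyset$, so $|\B|=\binom{x}{k-2}$ for some $x\in[k-2,N]$, where $x$ is real. Let
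\[
\ell=\max\{1,\,N-(q-1)(k-1)\},\qquad w=(q-1)p.
\]
Then $\ell/N\to1-w<p$. A member of $\sigma_\ell(\B)$ and $q-1$ members of $\A$ never cover $Y$. Lemma~\ref{lem:cross} and Theorem~\ref{thm:KK} therefore give
\begin{equation}\label{eq:key}
(q-1)\delta\ge\mu(\sigma_\ell(\B))\ge\frac{\binom x\ell}{\binom N\ell}>0.
\end{equation}

No member of $\A$ lies in $Y\setminus C$ for any $C\in\cC$. So~\eqref{eq:power} gives $\delta\ge\mu(\cC)^{(k-1)/(N-k)}$. The exponent tends to $p/(1-p)<1$, and $\mu(\cC)\to0$ by Claim~\ref{cl:small}. Hence $\mu(\cC)=o(\delta)$. By Lemmas~\ref{lem:other}(i) and~\ref{lem:end}(iii), $|\F(\bar1)|\le\frac32|\cC|=o(\delta U)$. Since $|\F|>U$ and $|\A|=(1-\delta)U$, it follows that
\begin{equation}\label{eq:Blarge}
|\B|\ge(1-o(1))\,\delta U.
\end{equation}

Lemma~\ref{lem:end}(iii), applied to $\F(1)$, gives $(q-1)|\B|\le(1-\delta)U$. Together with~\eqref{eq:Blarge}, this shows that $\delta\le1/q+o(1)$. As $w>(q-1)/q$, we can fix $v>1$ with $w^v>(q-1)/q$. Since $\binom{N-v}{\ell}/\binom N\ell\to w^v$, inequality~\eqref{eq:key} forces $x<N-v$ for large $n$. Therefore
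\[
\frac{\mu(\B)}{\binom x\ell/\binom N\ell}=\prod_{i=\ell}^{k-3}\frac{x-i}{N-i}
\le\prod_{i=\ell}^{k-3}\Bigl(1-\frac{v}{N-i}\Bigr)=\theta^v+o(1),
\qquad\text{where }\theta=\frac{1-p}{w}<1.
\]
Using~\eqref{eq:key} again, we obtain
\[
\frac{|\B|}{U}=\frac{k-1}{N-k+2}\,\mu(\B)\le\Bigl(\frac{(q-1)p}{1-p}\,\theta^v+o(1)\Bigr)\delta=(\theta^{v-1}+o(1))\,\delta.
\]
This contradicts~\eqref{eq:Blarge}.
\end{proof}

\section{Concluding remarks}

What remains of Problem~\ref{prob} concerns the two exceptional pairs. Lemmas~\ref{lem:weak} and~\ref{lem:comp}(ii) show that the families in Example~\ref{ex} are optimal.

\begin{proposition}
We have $M(8,3,2,4)=16$, and $M(3k-2,k,2,3)=T(3k-2,k)$ for every $k\ge3$.
\end{proposition}

By Theorem~\ref{thm:large}(i), there are only finitely many exceptions for $(r,q)=(2,4)$. We do not know whether $(n,k)=(8,3)$ is the only one.

For $(r,q)=(2,3)$ there is a second construction throughout the range. Put $a=3k-n$ and
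\[
\mathcal{T}_a=\Bigl\{F\in\binom{[n]}{k}:|F\cap[2a-1]|\ge a\Bigr\}.
\]
This family is intersecting, and three members cover at most $2a-1+3(k-a)=n-1$ points. For $n=3k-2$ it is the family of Example~\ref{ex}. For $n=2k+1$ it has $\binom{2k-3}{k-1}$ more members than $\cS$. So $\cS$ fails to be extremal at both ends of the range.

\begin{question}
Is it true that $M(n,k,2,3)=\max\bigl\{\binom{n-2}{k-1},\,|\mathcal{T}_{3k-n}|\bigr\}$ whenever $2k<n\le3k-2$?
\end{question}

\end{document}
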